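# Common subspaces of $L_q$-spaces for arbitrary sets of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which sets $Q\subset(0,\infty)$ is there a non-Hilbertian Banach space isometric to a subspace of $L_q$ for every $q\in Q$? A. Koldobsky showed that compact sets without even integers have this property. We find all such sets. The answer is the same in every finite dimension $n\ge2$, and it is an arithmetic condition on the distances from the even integers to $Q$. In particular, the complement of $Q$ can have arbitrarily small measure. We also determine the bounded sets $Q$ for which the space can be infinite-dimensional.

AMS classification: Primary 46B04, Secondary 46E30, 30C10

## 1. Introduction

We consider the following question. Given a set $Q\subset(0,\infty)$, is there a real Banach space, other than a Hilbert space, which embeds isometrically in $L_q=L_q([0,1])$ for all $q\in Q$?

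Since $L_q$ embeds in $L_p$ for $p<q\le2$ [1], the difficulty lies with exponents greater than 2. Extending a construction of R. Schneider [11], A. Koldobsky [5] gave a positive answer, in every dimension $n\ge2$, for compact sets $Q$ containing no even integers. He observed that one even integer greater than 2 may be added, and that only Hilbert spaces embed in both $L_{2k}$ and $L_{2l}$ if $k,l$ are coprime. He left open the case where $k,l$ have a common factor. (See [10] for subspaces of $L_{2k}$.) The later papers [6], [3], [4] separate the classes of subspaces of $L_q$ for different $q\le2$. I know of no earlier examples for unbounded $Q$.

We answer the question for every $Q$. A non-Hilbertian space exists, and then exists in every dimension $n\ge2$, if and only if the following condition holds.

> $(*)$ There is $\delta\in(0,1)$ such that, for every integer $N\ge2$, one can find an integer $g$, $2\le g\le N$, with
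> $$\operatorname{dist}(2m,Q)\ge\delta^{\,m+g}\quad\text{for all }m\in\{1,\dots,N\}\text{ not divisible by }g.$$

If $Q$ is bounded or consists of integers, $(*)$ says that the numbers $m\in\mathbb N$ with $2m\in\overline Q$ have a common divisor greater than 1. This settles the case left open in [5]. At the other extreme, a single space can serve for all $q$ outside a set of arbitrarily small measure. In infinite dimensions the answer is different, and we give it for bounded $Q$.

As in [5] and [11], we perturb the Euclidean norm and check that a density on the sphere stays positive. The estimate of [5] is not uniform as $q\to\infty$. We get uniformity by computing the density at each point in coordinates adapted to that point. This reduces the question to polynomial approximation of the powers of one analytic function, which we study by means of lemniscates.

## 2. Some properties of the Levy representation

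Throughout, $|x|$ is the Euclidean norm, $p=q/2$, and embeddings are isometric. A space $(\mathbb R^n,\|\cdot\|)$ embeds in $L_q$ exactly when it has a Levy representation
$$\|x\|^q=\int_{S^{n-1}}|\langle x,\xi\rangle|^q\,d\mu(\xi)\tag{1}$$
with a finite measure $\mu\ge0$ [5, Section 3]. Integrating (1) over the sphere shows that the mass of $\mu$ is at most $C^{q+1}$, where $C$ depends only on the norm. By weak compactness, the set of $q$ for which (1) holds is closed in $(0,\infty)$.

Let $q$ not be an even integer. By [5, Lemma 1 and Theorem 1], each even function $H\in C^\infty(S^{n-1})$ can be written as
$$H(x)=c(q)\int_{S^{n-1}}|\langle x,\xi\rangle|^q\,b_H(\xi)\,d\xi$$
with a unique even continuous $b_H$, and the map $H\mapsto b_H$ is continuous from $C^\infty$ to $C$. The constant $c(q)>0$ is normalized by $b_1=1$.

Extend $H$ and $b_H$ homogeneously, with degrees $q$ and $-n-q$. If $G$ is homogeneous of degree $-n$ and $T$ is invertible, then $\int_{S^{n-1}}G\circ T^*=|\det T|^{-1}\int_{S^{n-1}}G$. Therefore
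$$b_{H\circ T}(\xi)=|\det T|^{-1}b_H(\xi)\qquad\text{whenever }T^*\xi=\xi.\tag{2}$$

**Lemma 1.** *Let $p\notin\mathbb N$, $\xi\in S^{n-1}$ and $\nu=(n-1)/2$. Suppose that the mean of $H(\sqrt{1-t}\,\xi+\sqrt t\,\omega)$ over unit vectors $\omega\perp\xi$ equals $\sum A_jt^j$ for $0\le t\le1$, and that this series has radius of convergence greater than 1. Then*
$$b_H(\xi)=\sum_{j\ge0}A_j\binom{-\nu}{j}\Big/\binom pj.\tag{3}$$

**Proof.** By (2), averaging $H$ over the orthogonal maps which fix $\xi$ does not change $b_H(\xi)$. By continuity, it is then enough to treat $H=t^j$, where $t=1-\langle x,\xi\rangle^2$. Let $T$ fix $\xi$ and multiply $\xi^\perp$ by $\sqrt{1+\sigma}$. Then $|Tx|^q=(1+\sigma t)^p$ on the sphere, and by (2) the density of this function at $\xi$ is $(1+\sigma)^{-\nu}$. Compare the coefficients of $\sigma^j$. ∎

**Theorem 1.** *Let $n\ge2$, $R=40n$ and $D=\{t\in\mathbb C:|t|\le10R\}$. There is $\eta>0$, depending only on $n$, with the following property. If $\varphi$ is holomorphic near $D$, real on the real axis, and $|\varphi|\le\eta$ on $D$, then*
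$$\|x\|=|x|\exp\big(\tfrac12\varphi(x_1^2/|x|^2)\big)\tag{4}$$
*is a norm on $\mathbb R^n$. The resulting space embeds in $L_{2p}$ whenever there are an integer $k\ge0$ with $|p-k|\le1/2$ and a polynomial $P$ of degree at most $k$ such that*
$$|e^{k\varphi}-P|\le|p-k|\quad\text{on }D.\tag{5}$$

**Proof.** Assume first that $\epsilon=|p-k|>0$, and fix $\xi\in S^{n-1}$. Let $x_0$ minimize $\|x\|$ on the hyperplane $\langle x,\xi\rangle=1$. Then $|x_0-\xi|^2\le e^{2\eta}-1$. Let $T$ send $\xi$ to $x_0$ and be the identity on $\xi^\perp$. Since $T^*\xi=\xi$, the density of $\|x\|^q$ at $\xi$ has the same sign as $b_H(\xi)$, where $H(x)=\|Tx\|^q/\|x_0\|^q$.

Take a unit vector $\omega\perp\xi$ and complex numbers $s,r$ with $s^2+r^2=1$ and $|r|^2\le R$. Put $t=r^2$, $z=sx_0+r\omega$ and $z\cdot z=\sum z_i^2$. As $\eta\to0$, we have $z\cdot z\to1$ uniformly. So for small $\eta$ we have $z_1^2/(z\cdot z)\in D$ and $|z\cdot z|\le2\|x_0\|^2$, and the function
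$$\psi=\log(z\cdot z)+\varphi\big(z_1^2/(z\cdot z)\big)-\log\|x_0\|^2$$
satisfies $|\psi|\le1/(4R)$. This fixes $\eta$.

By the choice of $x_0$, the function $\psi$ vanishes to second order in $r$ at $r=0$. The Schwarz lemma on $|r|\le1/2$, and the trivial bound elsewhere, give $|\psi|\le|t|/R$.

Let $A$ be the mean of $e^{p\psi}$ over $\omega$. It is invariant under $(s,r)\mapsto(-s,-r)$ and under $r\mapsto-r$. Hence it is a holomorphic function $\sum A_jt^j$ for $|t|\le R$, and it is the function in Lemma 1. We have $A_0=1$ and $|A(t)|\le e^{p|t|/R}$. Note also that $|\binom{-\nu}j|\le n^j$.

Let $1\le j\le k$. Cauchy's inequality on the circle $|t|=Rj/k$ gives $|A_j|\le(e^{3/2}k/(Rj))^j$, while $\binom pj\ge(k/(2j))^j$. So the $j$-th term of (3) has modulus at most $(9n/R)^j$.

Let $j>k$. We have $|e^{p\psi}-e^{k\psi}|\le2^k\epsilon$. By (5), $e^{k\psi}$ differs by at most $2^k\epsilon$ from
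$$\|x_0\|^{-2k}(z\cdot z)^kP\big(z_1^2/(z\cdot z)\big).$$
This is a form of degree $2k$ in $(s,r)$, and its mean over $\omega$ is a polynomial of degree at most $k$ in $t$. Thus $|A_j|\le\epsilon(2/R)^j$. Since $|p-i|\ge|k-i|/2$ for integers $i\ne k$,
$$\Big|\binom pj\Big|\ge\epsilon\,2^{-j}\,\frac{k!\,(j-1-k)!}{j!}\ge\epsilon\,8^{-j}.$$
So the $j$-th term of (3) has modulus at most $(16n/R)^j$.

It follows that $b_H(\xi)\ge1-\sum_{j\ge1}(2/5)^j>0$. As $\xi$ was arbitrary, (1) holds. Condition (5) is trivial for $p=1/2$, $k=0$, so (1) holds with $q=1$ and (4) is a norm.

Finally, if $p=k$, then $e^{k\varphi}=P$. Hence (5) holds for all exponents near $k$, and the conclusion follows because the set of $q$ in (1) is closed. ∎

## 3. Some properties of lemniscates

For a monic polynomial $P$ of degree $k\ge1$, put
$$u_P=k^{-1}\log|P|,\qquad K_P(t)=\{u_P\le t\},\qquad\Omega_P(t)=\overline{\mathbb C}\setminus K_P(t).$$
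The set $\Omega_P(t)$ is connected, and each component of $K_P(t)$ contains a zero of $P$. The capacity of $K_P(t)$ is $e^t$, so its diameter is at most $4e^t$ if it is connected [9, Chapter 5].

Near infinity, let $L_P=k^{-1}\log(P/z^k)$ with $L_P(\infty)=0$, and let $F_P=ze^{L_P}=P^{1/k}$. The integers $l$ for which $F_P^l$ is single-valued in $\Omega_P(t)$ are the multiples of a positive integer $d_P(t)$. This integer divides $k$, and it divides $d_P(t')$ for $t'<t$. It equals 1 exactly when $K_P(t)$ is connected.

For another monic polynomial $S$, let $M(P,S,t)$ be the supremum of $|L_S-L_P|$ on $\Omega_P(t)$ if $L_S-L_P$ extends holomorphically to this domain. Otherwise put $M(P,S,t)=\infty$. We use three facts.

(a) If $M(P,S,t)<\infty$, then $d_P(t)$ divides $m=\deg S$. Indeed, $F_P^m=Se^{-m(L_S-L_P)}$.

(b) If $M(P,S,t)\le\epsilon$, then $|u_S-u_P|\le\epsilon$ on $\Omega_P(t)$. By the maximum principle, $\Omega_S(t+\epsilon)\subset\Omega_P(t)$.

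(c) If $M(P,S,t)\le1$ and $t<s<t'$, then $M(P,S,s)\le M(P,S,t')^{(s-t)/(t'-t)}$. This is the two-constants theorem on $\{t<u_P<t'\}$.

The next lemma estimates Faber polynomials independently of $\deg P$. Its proof adapts a classical integral representation of these polynomials (compare [8]).

**Lemma 2.** *Let $l\ge1$ be a multiple of $d_P(\tau)$, and let $\operatorname{diam}K_P(\tau)\le e^{\tau+A}$ with $A\ge1$. Let $\Theta$ be the polynomial part of the Laurent series of $F_P^l$ at infinity. Then*
$$M(P,\Theta,t)\le6Ae^{-l(t-\tau)}$$
*whenever the right-hand side is at most $1/l$.*

**Proof.** Write $F=F_P$ and $\Gamma=\{u_P=\tau\}$. By a limit argument we may assume that $P'\ne0$ on $\Gamma$. For $z$ in the interior of $K_P(\tau)$,
$$\Theta(z)=\frac1{2\pi i}\int_\Gamma\frac{F^l(w)\,dw}{w-z},\qquad\int_\Gamma\frac{F^{-l}(w)\,dw}{w-z}=0.$$
On $\Gamma$ we have $\overline{F^{-l}}=e^{-2l\tau}F^l$. Conjugate the second identity, combine it with the first, and integrate by parts:
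$$\Theta(z)=\frac1{\pi i}\int_\Gamma F^l\,d\log|w-z|=2l\int_\Gamma F^l(w)\log\frac{e^{\tau+A}}{|w-z|}\,d\mu(w).$$
Here $d\mu=dF/(2\pi iF)$ is the equilibrium measure of $K_P(\tau)$. The logarithm is non-negative, and its $\mu$-integral is $A$. So $|\Theta|\le2lAe^{l\tau}$ on $K_P(\tau)$.

By the maximum principle, $|\Theta-F^l|\le3lAe^{l\tau}$ in $\Omega_P(\tau)$. Thus $|\Theta/F^l-1|\le3lAe^{-l(t-\tau)}\le1/2$ in $\Omega_P(t)$, and we take logarithms. ∎

The next proof uses a Wronskian, as in the Mason–Stothers theorem.

**Lemma 3.** *Let $\deg S=m\le l=\deg P$ and $M(P,S,t)\le\epsilon$. If $h>0$ and $\epsilon':=130\,l\,e^{2lh}\epsilon\le l^{-2}$, then $M(P,S,t-h)\le\epsilon'$.*

**Proof.** The constant 130 leaves room to increase $t$ slightly, so we assume that $P'\ne0$ on $\{u_P=t\}$. Put $F=F_P$ and $G=S/F^m$. On any branch,
$$F^{l+m}\,dG=\big(PS'-\tfrac ml P'S\big)\,dz=dV,$$
where $V$ is a polynomial. On $\Omega_P(t)$ the function $G=e^{m(L_S-L_P)}$ is single-valued, and $|G-1|\le2m\epsilon$.

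Let $K$ be a component of $K_P(t)$, and normalize $V$ to vanish at a point of the Jordan curve $\partial K$. On this curve $F^{l+m}$ has constant modulus, and its argument has total variation at most $4\pi l$. Integrating $F^{l+m}\,d(G-1)$ by parts, we get
$$|V|\le2m\epsilon\,(2+4\pi l)\,e^{(l+m)t}\le30\,lm\,\epsilon\,e^{(l+m)t}$$
on $\partial K$, and hence on $K$.

Join a point $z\in K\cap\Omega_P(t-h)$ to a point $z_1\in\partial K$ by a path on which $\arg P$ is constant and $|P|$ is monotone. Continue $G$ from $z_1$ along this path. Integrating $dG=F^{-l-m}\,dV$ by parts gives
$$|G(z)-G(z_1)|\le2|F(z)|^{-l-m}\max_K|V|\le60\,lm\,\epsilon\,e^{2lh}.$$
So at each point of $\Omega_P(t-h)$ some branch of $G$ satisfies $|G-1|\le m\epsilon'/2\le1/(2l)$. Therefore the rational function $G^l=S^l/P^m$ maps $\Omega_P(t-h)$ into the disc $|w-1|<1$. Its principal logarithm is bounded there by $lm\epsilon'$, and it equals $lm(L_S-L_P)$ near infinity. ∎

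In the following lemma the hypothesis again does not involve $\deg P$.

**Lemma 4.** *Let $l\ge m=\deg S$ be a multiple of $d_P(\tau)$. Let $h>0$ and $A\ge\max(1,h)$ satisfy*
$$\operatorname{diam}K_P(\tau)\le e^{\tau+A},\qquad e^{lh}\ge\max(260\,l^2,6A),\qquad M(P,S,\tau+A)\le e^{-10lA}.$$
*Then $d_P(\tau+12h)$ divides $m$.*

**Proof.** Put $\epsilon=e^{-10lh}$, so that $\epsilon\le1/l\le h$. Lemma 2 gives a monic polynomial $\Theta$ of degree $l$ with $M(P,\Theta,\tau+11h)\le\epsilon$.

Suppose that $t\ge\tau+12h$ and $M(P,S,t)\le1$. Then $M(P,S,t+h)\le\epsilon$. This is clear if $t+h\ge\tau+A$, and follows from (c) otherwise. By (b), $\Omega_\Theta(t+2h)\subset\Omega_P(t+h)$, so $M(\Theta,S,t+2h)\le2\epsilon$. Lemma 3, with step $4h$, yields
$$M(\Theta,S,t-2h)\le260\,l\,e^{-2lh}\le e^{-lh}.$$
By (b) again, $\Omega_P(t-h)\subset\Omega_\Theta(t-2h)$. Hence $M(P,S,t-h)\le e^{-lh}+\epsilon\le1$.

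Starting from $t=\tau+A$ and repeating this step as long as $t\ge\tau+12h$, we obtain $M(P,S,\tau+12h)\le1$. Now apply (a). ∎

## 4. Main result

**Theorem 2.** *For a non-empty set $Q\subset(0,\infty)$, the following are equivalent.*

*(i) Some non-Hilbertian Banach space is isometric to a subspace of $L_q$ for every $q\in Q$.*

*(ii) There is such a space of each finite dimension $n\ge2$.*

*(iii) The set $Q$ satisfies $(*)$.*

**Proof.** Clearly (ii) implies (i).

*(i) implies (iii).* By the Jordan–von Neumann theorem we may assume that the space is two-dimensional. Identify it with $\mathbb C$, with $\|x\|\ge1$ for $|x|=1$. On the unit circle, $\log\|x\|$ is a function $U$ of $z=x^2$. Put
$$L(z)=2\sum_{j\ge1}\widehat U(-j)z^{-j},\qquad|z|>1.$$
If $L=\log(1-c/z)$ for some $|c|\le1$, then $\|x\|$ is proportional to $|x^2-c|$ on the circle, and $\|x\|^2$ is a quadratic form. This is excluded. So $L$ is at a positive distance $\kappa$ from this compact family of functions, in the supremum norm on $|z|\ge2$.

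We first show that there is $C\ge1$ with the following property. If $k\in\mathbb N$ and $\operatorname{dist}(2k,Q)<\epsilon\le C^{-k}$, then some monic polynomial $P$ of degree $k$, with all zeros in the unit disc, satisfies
$$|L_P-L|\le C^k\epsilon\quad\text{for }|z|\ge2.\tag{6}$$
Take $q\in Q$ with $|q-2k|<\epsilon$ and the measure $\mu$ from (1). Put $W(x)=\int\langle x,\xi\rangle^{2k}d\mu(\xi)$. We have $|s^q-s^{2k}|\le\epsilon$ on $[0,1]$, and the mass of $\mu$ grows at most exponentially with $k$. Hence $|W-\|x\|^{2k}|\le C_1^k\epsilon$ on the circle, with $C_1$ depending only on the norm.

With $C=2C_1$, it follows that $W\ge1/2$ and $|(2k)^{-1}\log W-U|\le C_1^k\epsilon$. By the Fejér–Riesz theorem, $W$ is a constant multiple of $|P(z)|^2$ on the circle, with $P$ as described. Comparing Fourier coefficients gives (6).

Now choose constants in the following order:

- $t_0<0$ such that $4e^{t_0}\le\kappa/2$;
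- $B\ge1$ such that, with $A=2-t_0+30B$, we have $e^{B\sqrt l}\ge\max(260\,l^2,6A)$ for all $l\ge1$;
- $\delta>0$ such that $C\delta<\min(1,\kappa/2)$ and $2(C\delta)^{j/2}\le e^{-10Aj}$ for all $j\ge1$.

Let $N\ge2$. If $\operatorname{dist}(2k,Q)\ge\delta^k$ for all $k\le N$, take $g=2$. Otherwise let $k\le N$ be the largest integer violating this inequality, and let $P$ satisfy (6) with $\epsilon=\delta^k$.

We have $d_P(t_0)\ge2$. Otherwise $K_P(t_0)$ is connected, and all zeros of $P$ lie within $4e^{t_0}$ of one zero $c$. Then $|L_P-\log(1-c/z)|\le\kappa/2$ for $|z|\ge2$, which together with (6) contradicts the definition of $\kappa$.

Define $t_{j+1}=t_j-12B/\sqrt{d_P(t_j)}$. The numbers $d_P(t_j)$ divide $k$, and each divides the next. Let $j$ be the first index with $d_P(t_{j+1})=d_P(t_j)$. Call this common value $g$, so that $2\le g\le k$, and put $\tau=t_{j+1}$, $h=B/\sqrt g$. Since $d_P(t_i)\ge2^{i+1}$ for $i\le j$, we have $\tau\ge t_0-30B$. Thus $\tau+A\ge2$, and
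$$\operatorname{diam}K_P(\tau)\le4\le e^{\tau+A},\qquad\Omega_P(\tau+A)\subset\{|z|>2\}.$$

Suppose that $m\le N$ and $\operatorname{dist}(2m,Q)<\delta^{m+g}$. Then $m\le k$, so $m+g\le2k$. Let $S$, of degree $m$, satisfy (6) with $\epsilon=\delta^{m+g}$. Let $l$ be the multiple of $g$ with $m\le l<m+g$. Then
$$M(P,S,\tau+A)\le(C\delta)^k+C^m\delta^{m+g}\le2(C\delta)^{(m+g)/2}\le e^{-10lA}.$$
As $lh\ge B\sqrt l$, Lemma 4 applies and shows that $g=d_P(\tau+12h)$ divides $m$. This proves $(*)$.

*(iii) implies (ii).* Fix $N\ge2$. Apply $(*)$ to $N$ to get $g$, then apply it to $\lfloor g/2\rfloor$, and continue until $g\le3$. Numbering the results in increasing order, we obtain integers
$$g_1\le N_1<g_2\le N_2<\dots<g_r\le N_r=N.$$
Here $g_1\in\{2,3\}$, $N_i=\lfloor g_{i+1}/2\rfloor$ for $i<r$, and $g_i$ satisfies $(*)$ for $N_i$. In particular, $g_i\ge2^i$.

Put $P_1=z^{g_1-2}(z^2-1)$, and let $P_{i+1}$ be the polynomial part of $F_{P_i}^{g_{i+1}}$. These polynomials are real, and
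$$L_{P_1}=-z^{-2}/g_1+O(z^{-3}),\qquad L_{P_{i+1}}-L_{P_i}=O(z^{-g_{i+1}-1}).\tag{7}$$
The set $K_{P_1}(0)$ contains $[-1,1]$, so it is connected.

Suppose that $K_{P_i}(\tau_i)$ is connected, and let $l=g_{i+1}$. Lemma 2 with $A=2$ gives $M(P_i,P_{i+1},\tau_i+l^{-1}\log12l)\le1/l$. By (b), $F_{P_{i+1}}$ is then single-valued in $\Omega_{P_{i+1}}(\tau_{i+1})$, where
$$\tau_{i+1}=\tau_i+l^{-1}(1+\log12l).$$
So $K_{P_{i+1}}(\tau_{i+1})$ is connected. Starting from $\tau_1=0$, all $\tau_i$ are bounded by an absolute constant $T$.

By (7), the zeros of $P_r$ have sum 0, so they lie in $|z|\le4e^T$. Put $\rho=8e^T$ and $f(w)=L_{P_r}(\rho/w)$. Then $f$ is holomorphic in the unit disc, $|f|\le\log2$, and $f(w)=-w^2/(g_1\rho^2)+O(w^3)$.

Let $\theta=\min(\eta,\delta^4/4)$, with $\eta$ from Theorem 1. Let $T_m$ be the Taylor polynomial of $e^{mf}$ of degree $m$. We claim that
$$|e^{mf}-T_m|\le\tfrac12\operatorname{dist}(2m,Q)\qquad\text{for }|w|\le\theta,\ 1\le m\le N.\tag{8}$$
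The Taylor coefficients of $e^{mf}$ are bounded by $2^m$. So if $J\ge m$ and the coefficients with indices in $(m,J]$ vanish, the left-hand side of (8) is at most $(2\theta)^J\le\delta^{4J}/2$. Let $i$ be the least index with $m\le N_i$. Then $g_i\le3m$, and there are three cases.

- If $g_i\nmid m$, then $\operatorname{dist}(2m,Q)\ge\delta^{m+g_i}\ge\delta^{4m}$, and we take $J=m$.
- If $g_i\mid m$ and $i<r$, then $\exp(mL_{P_i}(\rho/w))$ is a polynomial of degree at most $m$. By (7) we can take $J=g_{i+1}$. Since $m<g_{i+1}$, condition $(*)$ for $N_{i+1}$ gives $\operatorname{dist}(2m,Q)\ge\delta^{m+J}\ge\delta^{4J}$.
- If $g_i\mid m$ and $i=r$, then $e^{mf}=T_m$.

This proves (8). Let $N\to\infty$. By Montel's theorem we obtain a function $f$, real on the real axis, with $|f(w)|\le|w|$ and $f'(0)=0\ne f''(0)$, which satisfies (8) for all $m$.

Put $\varphi(t)=f(\theta t/(10R))$. For $q\in Q$, choose an integer $k\ge0$ with $|q-2k|\le1$. Then (5) follows from (8), and is trivial if $k=0$. By Theorem 1, the space with the norm (4) embeds in $L_q$. It is not Hilbertian, because $e^{\varphi(t)}$ is not a linear function of $t$. ∎

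Let us look at some particular sets.

Suppose that $Q$ is bounded or consists of integers. Then the non-zero numbers $\operatorname{dist}(2m,Q)$ are bounded below. So $(*)$ holds exactly when the integers $m$ with $2m\in\overline Q$ have a common divisor greater than 1, the case where there are none being included. In particular, *$L_{2k}$ and $L_{2l}$ have a non-Hilbertian common subspace if and only if $k$ and $l$ are not coprime.*

For small $\lambda>0$, consider the norm
$$\|x\|=(|x|^4+\lambda x_1^4)^{1/4}.$$
Here $e^{k\varphi}=(1+\lambda t^2)^{k/2}$ is a polynomial of degree $k$ if $k$ is even. If $k$ is odd, Cauchy's inequality on $|t|<\lambda^{-1/2}$ gives (5) as soon as $|q-2k|\ge(30R\sqrt\lambda)^k$. So this space embeds in $L_q$ for all $q>0$ outside small intervals centered at $2,6,10,\dots$, whose total length tends to 0 with $\lambda$.

On the other hand, compactness cannot be replaced by closedness in Koldobsky's theorem. The closed set $\{2m+1/m!:m\in\mathbb N\}$ contains no even integers. It fails $(*)$, since one of $N-1$, $N$ is not divisible by $g$.

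## 5. Infinite-dimensional spaces

Gaussian vectors are used in [3] and [4] to study embeddings of direct sums for $q\le2$. We use them here for all $q$. The functional $\mathcal D$ below is an analytically continued Dirichlet average in the sense of [2]. We write $\gamma,\gamma_1,\gamma_2,\dots$ for independent standard Gaussian variables.

**Theorem 3.** *Let $Q\subset(0,\infty)$ be bounded. An infinite-dimensional non-Hilbertian Banach space isometric to a subspace of $L_q$ for every $q\in Q$ exists if and only if there is $\alpha\in(0,1)$ such that*
$$\alpha k\in\mathbb N\ \text{ whenever }k\in\mathbb N,\ 2k\in\overline Q,\qquad\text{and}\qquad\sin\frac{\pi q}2\,\sin\frac{\pi\alpha q}2\ge0\ \text{ for all }q\in Q.\tag{9}$$

**Proof.** *Sufficiency.* Put $\beta=1-\alpha$. For $x=(x_1,x')\in\mathbb R\oplus\ell_2$ and small $c>0$, let
$$\|x\|=|x|^\alpha\big(|x|^2+c|x'|^2\big)^{\beta/2}.$$
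Its square is not a quadratic form. We may add 1 to $Q$ without affecting (9), so the embeddings will also show that this is a norm. The constants below do not depend on $q\in Q$.

Consider the Kummer function
$$U(z)=\sum_ju_j\frac{z^j}{j!},\qquad u_j=\prod_{i<j}\frac{\alpha p-i}{p-i},$$
where the series stops at $j=\alpha p$ if this is an integer. A factor $p-k$ can be arbitrarily small only if $k=0$ or $2k\in\overline Q$, and then it is cancelled by $\alpha p-\alpha k$. Hence $|u_j|\le C2^j$. The functions $U$ and $V=e^{-z}U$ satisfy
$$zU''-(p+z)U'+\alpha pU=0,\qquad zV^{(j+2)}+(z+j-p)V^{(j+1)}+(j-\beta p)V^{(j)}=0\quad(j\ge0).\tag{10}$$

We claim that $U'>0$ on $[0,\infty)$. This is clear if $\alpha p\in\mathbb N$. Otherwise (9) gives $u_j>0$ for large $j$, so $U(z)\to+\infty$. We have $U(0)=1$, $U'(0)=\alpha$ and
$$(z^{-p}e^{-z}U')'=-\alpha p\,z^{-p-1}e^{-z}U.$$
If $U'$ had a zero, this identity would force $U$, and hence $V$, to become negative beyond the first such zero. But by (10) with $j=0$, the function $V$ has no negative local minimum. So $U$ would remain negative, a contradiction.

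Thus $V\ge e^{-z}$. The function $r=U'/U$ is positive and uniformly bounded on $[0,1]$. By (10), it decreases wherever $r>1+p/z$. Hence $|V'|\le CV$, and (10) gives by induction
$$|V^{(j)}(z)|\le C_1^jV(z)\tag{11}$$
for $j\le z$. For $j>z\ge0$ we have $|V^{(j)}(z)|\le C3^je^{3z}\le C(3e^4)^jV(z)$. So (11), with a larger $C_1$, holds for all $j$ and all $z\ge0$.

Put $m_j=(-1)^jV^{(j)}(0)$. Then $|m_j|\le C3^j$, and (10) at $z=0$ gives $\binom pjm_j=\binom{\beta p}j$. Define
$$\mathcal D\phi=\frac1{2\pi i}\int_{|v|=4}\phi(v)\sum_jm_jv^{-j-1}\,dv,$$
so that $\mathcal D(v^j)=m_j$ and $\mathcal D(v^je^{-zv})=(-1)^jV^{(j)}(z)$. For $c<1/4$, put
$$w(s)=\mathcal D\big[(1+cv)^{p+1/2}e^{-(1+cv)s^2/2}\big]=e^{-s^2/2}\sum_j\binom{p+1/2}j(-c)^jV^{(j)}(cs^2/2).$$
By (11), $w>0$ for all $q\in Q$ if $c$ is small enough. For real $v\in[-4,4]$, and hence for all complex $|v|\le4$,
$$\int_{\mathbb R}\mathbb E\big|x_1s+|x'|\gamma\big|^q\,(1+cv)^{p+1/2}e^{-(1+cv)s^2/2}\,ds=\sqrt{2\pi}\;\mathbb E|\gamma|^q\,\big(|x|^2+cv|x'|^2\big)^p.$$
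Applying $\mathcal D$ gives
$$\int_{\mathbb R}\mathbb E\big|x_1s+|x'|\gamma\big|^q\,w(s)\,ds=\sqrt{2\pi}\;\mathbb E|\gamma|^q\,\|x\|^q.$$
So a multiple of the map $x\mapsto x_1s+\sum_{i\ge2}x_i\gamma_i$ is an isometry into $L_q(w\,ds\otimes\mathbb P)$, a space isometric to $L_q$.

*Necessity.* If $\overline Q$ contains no positive even integer, (9) holds for $\alpha$ close to 1. If $Q$ consists of even integers, their halves have a common divisor $d\ge2$ by Theorem 2, and we take $\alpha=1/d$. So assume that $2k\in\overline Q$ for some $k\in\mathbb N$, and that $Q$ contains a number which is not an even integer.

Let $E$ be a two-dimensional non-Hilbertian subspace of the given space. By Dvoretzky's theorem [7], for each $N$ there are vectors $y_1,\dots,y_N$ with $|a|\le\|\sum a_iy_i\|\le2|a|$ for all $a\in\mathbb R^N$. Put $Z_N=N^{-1/2}\sum\gamma_iy_i$. For $e\in E$, the norm $\|e+Z_N\|$ is a $2N^{-1/2}$-Lipschitz function of the $\gamma_i$. By Gaussian concentration [7], along a subsequence,
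$$\mathbb E\|e+Z_N\|^q\to\rho(e)^q\qquad(e\in E,\ q>0)$$
for a single function $\rho$, with $\rho(0)\ge1$.

For positive $q\in\overline Q$, embed the span of $E$ and the $y_i$ in $L_q$. With $\sigma_N^2=N^{-1}\sum y_i^2$, we get
$$\mathbb E\|e+Z_N\|^q=\int_0^1\mathbb E|e(\omega)+\sigma_N(\omega)\gamma|^q\,d\omega.\tag{12}$$
If $2l\in\overline Q$, $l\in\mathbb N$, it follows that $\rho^{2l}$ is an even polynomial on $E$ with leading form $\|e\|^{2l}$. In particular, for $e\ne0$ and $x\in\mathbb R$ we have $\rho(xe)^{2k}=W(-x^2)$, where $W$ is a polynomial of degree $k$ depending on $e$.

Suppose that each $W$ had only one distinct zero. Then $\rho(xe)^2=\rho(0)^2+x^2\|e\|^2$, and $\|e\|^2$ would be proportional to the quadratic part of $\rho^{2k}$, contrary to the choice of $E$. So we can fix $e$ for which $W$ has at least two distinct zeros.

Let $q=2p\in Q$ with $p\notin\mathbb N$, and put $j_0=\lfloor p\rfloor$. By (12) and weak compactness,
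$$\psi(x):=W(-x^2)^{p/k}=\int\mathbb E|xa+b\gamma|^q\,d\mu(a,b)$$
for a finite measure $\mu\ge0$ on the unit circle. Differentiate $2j_0$ times, and use the formula
$$|y|^s=c_s\int_0^\infty(1-\cos y\xi)\,\xi^{-s-1}d\xi,\qquad c_s>0,$$
with $s=q-2j_0\in(0,2)$. This gives
$$\psi^{(2j_0)}(x)-\psi^{(2j_0)}(0)=\int_0^\infty(1-\cos x\xi)\,d\Lambda(\xi)$$
for a measure $\Lambda\ge0$. Since $\psi$ is analytic at 0, the standard argument for characteristic functions shows that the moments of $\Lambda$ of orders $2,4,\dots$ are finite and give the Taylor coefficients. Hence the Taylor coefficients of $W(y)^{p/k}$ at 0, of all orders $j>j_0$, vanish or have the sign $(-1)^{j_0+1}$.

The function $W^{p/k}$ is not entire, because its modulus grows like $|y|^p$. By Pringsheim's theorem it has a singularity at the positive point of its circle of convergence. So $W$ has a least positive zero $y_*$, and the radius of convergence is at least $y_*$. Write the multiplicity of $y_*$ as $\alpha k$. Then $0<\alpha<1$, and $\alpha$ does not depend on $q$.

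Derivatives of $W^{p/k}$ of order $j>j_0$ vanish or have the sign $(-1)^{j_0+1}$ throughout $[0,y_*)$. Near $y_*$, this function is $(y_*-y)^{\alpha p}$ times a positive analytic function. So if $\alpha p\notin\mathbb N$, these derivatives have the sign $(-1)^{\lfloor\alpha p\rfloor+1}$ there. In every case, $\sin\pi p\,\sin\pi\alpha p\ge0$.

Finally, if $2l\in\overline Q$, $l\in\mathbb N$, then $W^{l/k}$ is a polynomial, so $\alpha l\in\mathbb N$. ∎

In particular, Koldobsky's theorem for compact sets without even integers remains true in infinite dimensions. For $Q=\{3,4\}$, however, (9) forces $\alpha=1/2$ and then fails at $q=3$. Thus $L_3$ and $L_4$ have non-Hilbertian common subspaces of every finite dimension $n\ge2$, while all their infinite-dimensional common subspaces are Hilbert spaces.

I do not know which unbounded sets $Q$ admit infinite-dimensional examples.

## References

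1. Bretagnolle, J., Dacunha-Castelle, D. and Krivine, J.L.: *Lois stables et espaces $L_p$*, Ann. Inst. H. Poincaré, Ser. B 2 (1966), 231–259.
2. Carlson, B.C.: *Special Functions of Applied Mathematics*, Academic Press, New York, 1977.
3. Kalton, N.J. and Koldobsky, A.: *Banach spaces embedding isometrically into $L_p$ when $0<p<1$*, Proc. Amer. Math. Soc. 132 (2004), 67–76.
4. Kalton, N.J. and Zymonopoulou, M.: *Positive definite distributions and normed spaces*, arXiv:1001.1412.
5. Koldobsky, A.: *Common subspaces of $L_p$-spaces*, Proc. Amer. Math. Soc. 122 (1994), 207–212.
6. Koldobsky, A.: *A Banach subspace of $L_{1/2}$ which does not embed in $L_1$ (isometric version)*, Proc. Amer. Math. Soc. 124 (1996), 155–160.
7. Milman, V.D. and Schechtman, G.: *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lect. Notes in Math. 1200, Springer-Verlag, Berlin, 1986.
8. Pommerenke, Ch.: *Konforme Abbildung und Fekete-Punkte*, Math. Zeitschrift 89 (1965), 422–438.
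9. Ransford, T.: *Potential Theory in the Complex Plane*, Cambridge Univ. Press, 1995.
10. Reznick, B.: *Banach spaces with polynomial norms*, Pacific J. Math. 82 (1979), 223–235.
11. Schneider, R.: *Zonoids whose polars are zonoids*, Proc. Amer. Math. Soc. 50 (1975), 365–368.
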